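# A short proof of the Kania–Kochanek theorem on uncountable separated sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Kania and Kochanek on uncountable sets of unit vectors separated by more than 1. One argument, using only norming functionals and convexity of the norm, covers both quasi-reflexive spaces and duals of weakly Lindelöf determined spaces. It also produces such a set in every Banach space whose dual is not weak\* separable, and in the dual of every non-separable Banach space. In particular, density greater than the continuum always suffices, and this bound is optimal.

## 1. Introduction

All Banach spaces are real. We write $B_X$, $S_X$ and $\operatorname{dens}X$ for the unit ball, unit sphere and density of $X$, and $\mathfrak c$ for the continuum. A set is *$(1+)$-separated* if distinct members are at distance greater than $1$. It is *$r$-separated* if they are at distance at least $r$, and *$r$-equilateral* if they are at distance exactly $r$.

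We prove in full the two main theorems of Kania and Kochanek [4].

**Theorem A.** *Let $X$ be a non-separable Banach space.*

(i) *If $X$ is quasi-reflexive, that is, $\dim X^{**}/X<\infty$, then $S_X$ contains an uncountable $(1+)$-separated set.*

(ii) *If $X$ is super-reflexive and $\kappa\le\operatorname{dens}X$ is a regular cardinal, then for some $\varepsilon>0$ the sphere $S_X$ contains a $(1+\varepsilon)$-separated set of cardinality $\kappa$.*

(iii) *If $X$ is weakly Lindelöf determined (WLD) and $\operatorname{dens}X>\mathfrak c$, then $S_{X^*}$ contains an uncountable $(1+)$-separated set.*

**Theorem B.** *Let $K$ be a non-metrisable compact Hausdorff space. Then $S_{C(K)}$ contains an uncountable $(1+)$-separated set. More precisely:*

(i) *if $K$ is not perfectly normal, it contains an uncountable $2$-equilateral set;*

(ii) *if $K$ is perfectly normal, it contains a $(1+)$-separated set of cardinality $\operatorname{dens}C(K)$.*

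### Previous work

The simplest earlier proof of Theorem A that we know is due to Hájek, Kania and Russo [3].

- For (i) and (ii), they use the Lindenstrauss–Troyanski theorem on strongly exposed points of weakly compact convex sets. They extend (ii) to reflexive spaces.
- For (iii), they combine the characterisation of WLD spaces by Markushevich bases, Hajnal's free set theorem and the Erdős–Rado theorem. They also report a gap in the original proof of (iii), which their argument repairs.

The paper [3] has further conclusions, such as symmetric separation and sets of cardinality $\operatorname{dens}X$ in (i), which we do not pursue. For general $X$, it gives an uncountable $(1+)$-separated subset of $S_X$ when the weak\* density of $X^*$ exceeds $2^{2^{\mathfrak c}}$. In the other direction, Koszmider [5] constructed a space of density $\mathfrak c$ whose sphere has no such subset.

Theorem B(i) is due to Mercourakis and Vassiliadis [6]. Cúth, Kurka and Vejnar [1] simplified the proof of B(ii) and extended it to all compact spaces of weight at most $\mathfrak c$.

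### What is new

For $F\subseteq X^*$, put $F_\perp=\bigcap_{f\in F}\ker f$, and call $F$ *total* if $F_\perp=\{0\}$. A set $F\subseteq B_{X^*}$ *norms* a set $Y\subseteq X$ if $\|y\|=\sup_{f\in F}|f(y)|$ for every $y\in Y$.

**Theorem 1.** *Let $X$ be a Banach space. Suppose that a set $D\subseteq B_{X^*}$ norms $X$ and has no countable total subset. Then $S_X$ contains an uncountable $(1+)$-separated set.*

**Corollary 2.** *The sphere $S_X$ contains an uncountable $(1+)$-separated set in each of the following cases:*

(a) *$X$ is the dual of a non-separable Banach space;*

(b) *$X^*$ is not weak\* separable;*

(c) *$X$ is non-separable and quasi-reflexive;*

(d) *$\operatorname{dens}X>\mathfrak c$.*

Part (c) is Theorem A(i). Part (a) gives Theorem A(iii) with both the WLD hypothesis and the bound $\mathfrak c$ removed. Part (b) lowers the threshold $2^{2^{\mathfrak c}}$ of [3] to $\omega$. Parts (b) and (d) are optimal, by Koszmider's example. To our knowledge, Theorem 1 and parts (a), (b) and (d) are new.

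The proof of Theorem 1 takes about a page and replaces the separate proofs of A(i) and A(iii). It uses no exposed points, no structure theory of quasi-reflexive or WLD spaces, and no partition or free set theorem.

For A(ii), a direct weak compactness argument replaces the Lindenstrauss–Troyanski theorem. Thus all of Theorem A follows from first-course functional analysis and transfinite recursion. For Theorem B the gain is smaller: we keep the known scheme and write down the required function explicitly.

## 2. Proof of Theorem 1 and of Theorem A(i), (iii)

Call a subspace of $X$ *large* if it equals $F_\perp$ for some countable $F\subseteq D$. Large subspaces are closed and, by hypothesis, non-zero. A countable intersection of large subspaces is large, the empty intersection being $X$.

For every separable subspace $Y\subseteq X$ there is a large $H$ such that

$$
\|y+h\|\ge\|y\|\qquad(y\in Y,\ h\in H). \tag{1}
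$$

Indeed, some countable $F\subseteq D$ norms a countable dense subset of $Y$, and hence norms $Y$. Take $H=F_\perp$.

For $x\in X$ and a large subspace $H$, put

$$
C(x,H)=S_X\cap\{tx+h:\ t>0,\ h\in H\}.
$$

Note that $C(0,H)=S_H$. Assume, for a contradiction, that every $(1+)$-separated subset of $S_X$ is countable.

**Step 1.** *For each $x\in X$ there is a large subspace $Z_x$ with the following property: for every $u\in C(x,Z_x)$ and every large $H$, some $v\in C(x,H)$ satisfies $\|u-v\|\le1$.*

Suppose that, for some $x$, no large subspace has this property. We can then choose recursively, for $\alpha<\omega_1$, a vector $u_\alpha\in C\bigl(x,\bigcap_{\beta<\alpha}H_\beta\bigr)$ and a large $H_\alpha$ such that

$$
\|u_\alpha-v\|>1\qquad(v\in C(x,H_\alpha)).
$$

If $\beta<\alpha$, then $u_\alpha\in C(x,H_\beta)$, so $\|u_\beta-u_\alpha\|>1$. This contradicts our assumption.

**Step 2.** *We have $\|x+z\|\ge\|z\|$ for all $x\in X$ and $z\in Z_x$.*

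Suppose not, and let $g(t)=\|tx+z\|$ for $t\in\mathbb R$. Since $g(0)>g(1)$, continuity gives $t\in(0,1)$ with $g(t)>g(1)$. By convexity, $g(r)>g(t)$ for all $r<t$. Therefore the vector $u=(tx+z)/g(t)\in C(x,Z_x)$ satisfies

$$
\|u-sx\|=\frac{g\bigl(t-sg(t)\bigr)}{g(t)}>1\qquad(s>0).
$$

Choose $H$ as in (1) for $Y=\operatorname{span}\{x,z\}$. Every $v\in C(x,H)$ has the form $sx+h$ with $s>0$ and $h\in H$, so $\|u-v\|\ge\|u-sx\|>1$. This contradicts Step 1.

Step 2 lets us strengthen (1). Given a separable subspace $Y$, intersect the subspace from (1) with the spaces $Z_x$, where $x$ runs over a countable dense subset of $Y$. By continuity, the resulting large subspace $H$ satisfies

$$
\|y+h\|\ge\max\{\|y\|,\|h\|\}\qquad(y\in Y,\ h\in H). \tag{2}
$$

**Step 3: the separated set.** Let $Z$ be the subspace given by Step 1 for $x=0$. Then

$$
\text{for every }y\in B_Z\text{ and every large }H,\text{ some }e\in S_H\text{ satisfies }\|e-y\|\le1. \tag{3}
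$$

To see this, write $y=tu$ with $u\in S_Z$ and $0\le t\le1$. Step 1 gives $e\in S_H$ with $\|e-u\|\le1$. Hence $\|e-y\|\le t\|e-u\|+(1-t)\|e\|\le1$.

We now choose recursively, for $\alpha<\omega_1$, large subspaces $H_\alpha\subseteq Z$ and unit vectors $e_\alpha\in H_\alpha$. Since $\alpha$ is countable, there are numbers $c_{\alpha\beta}>0$, for $\beta<\alpha$, with sum at most $1$. Put

$$
Y_\alpha=\overline{\operatorname{span}}\{e_\beta:\beta<\alpha\},
\qquad
y_\alpha=\sum_{\beta<\alpha}c_{\alpha\beta}e_\beta\in Y_\alpha\cap B_Z .
$$

Choose a large $H_\alpha\subseteq Z\cap\bigcap_{\beta<\alpha}H_\beta$ satisfying (2) for $Y_\alpha$. By (3), choose $e_\alpha\in S_{H_\alpha}$ such that

$$
u_\alpha=e_\alpha-y_\alpha
$$

has norm at most $1$. By (2), its norm is exactly $1$.

Let $\beta<\alpha$. Grouping the terms with indices below, equal to and above $\beta$, we have

$$
u_\beta-u_\alpha=y+(1+c_{\alpha\beta})e_\beta+h
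\qquad\text{with }y\in Y_\beta,\ h\in H_{\beta+1}.
$$

Apply (2) first to the pair $(Y_{\beta+1},H_{\beta+1})$ and then to $(Y_\beta,H_\beta)$:

$$
\|u_\beta-u_\alpha\|\ \ge\ \|y+(1+c_{\alpha\beta})e_\beta\|\ \ge\ 1+c_{\alpha\beta}\ >\ 1 .
$$

So $\{u_\alpha:\alpha<\omega_1\}$ is an uncountable $(1+)$-separated subset of $S_X$. This contradiction proves Theorem 1. ∎

**Proof of Corollary 2.** For (a), let $X=E^*$ with $E$ non-separable, and take $D=B_E\subseteq X^*$. This set norms $X$. A countable subset of $E$ has proper closed linear span, so it is annihilated by a non-zero element of $E^*$. Thus Theorem 1 applies.

In the other cases take $D=B_{X^*}$. We must rule out a countable total set $F\subseteq X^*$, so suppose that one exists.

(b) The rational span of $F$ is countable and weak\* dense in $X^*$, contrary to the hypothesis.

(c) Let $M$ be the norm-closed span of $F$. Its annihilator $M^\perp\subseteq X^{**}$ meets $X$ only in $0$. It therefore injects into $X^{**}/X$ and is finite-dimensional. Since $M^\perp\cong(X^*/M)^*$, the separable space $M$ has finite codimension in $X^*$. Hence $X^*$ is separable, and so is $X$, a contradiction.

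(d) The map $x\mapsto(f(x))_{f\in F}$ injects $X$ into $\mathbb R^F$. So $|X|\le\mathfrak c$, a contradiction. ∎

This proves Theorem A(i) and (iii).

*Origin of the ideas.* Inequality (1) is Mazur's classical device. The case $x=0$ of Step 1, and its use through (3), adapt the dichotomy in the proof of the symmetric Kottman theorem in [2]. Vectors of the form $e_\alpha-\sum_{\beta<\alpha}c_{\alpha\beta}e_\beta$ are used in [3], starting from an Auerbach system. The new point is to run the dichotomy for every $x$. This gives Step 2, so the two-sided estimate (2) comes directly from the assumption that the theorem fails. In [3], the corresponding orthogonality is obtained by combinatorics on large cardinalities.

## 3. Proof of Theorem A(ii)

The next lemma takes the place of strongly exposed points. Its proof adapts the idea of bounded partial sums used in [2] for boundedly complete basic sequences.

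**Lemma 3.** *Let $Z$ be a non-zero closed subspace of a reflexive space $X$. There are $u\in S_Z$, $\varepsilon>0$ and a countable $F\subseteq X^*$ such that $\|u-v\|\ge1+\varepsilon$ for all $v\in S_Z\cap F_\perp$.*

**Proof.** Suppose not, and start with any $x_0\in S_Z$. Given non-zero $x_0,\dots,x_n\in Z$, choose a countable $F_n\subseteq B_{X^*}$ that contains the earlier sets $F_k$ and norms $Y_n=\operatorname{span}\{x_0,\dots,x_n\}$.

The conclusion fails for $u=x_n/\|x_n\|$, $\varepsilon=2^{-n}$ and $F=F_n$. After rescaling, this gives $h_n\in Z\cap(F_n)_\perp$ with $\|h_n\|=\|x_n\|$ such that $x_{n+1}=x_n-h_n$ satisfies

$$
\|x_n\|\le\|x_{n+1}\|\le(1+2^{-n})\|x_n\|.
$$

The first inequality holds because $F_n$ norms $x_n$ and annihilates $h_n$. Thus $(x_n)$ is bounded, and $\|x_{n+1}-x_n\|=\|x_n\|\ge1$ for every $n$.

By reflexivity, $(x_n)$ has a weak cluster point $x$. If $f\in F_n$, then $f(x_k)=f(x_n)$ for all $k\ge n$, so $f(x)=f(x_n)$. The norm closure of $\bigcup_nY_n$ is weakly closed, so there are $m$ and $y\in Y_m$ with $\|x-y\|<1/2$. For every $n\ge m$,

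$$
\|x_n-y\|=\sup_{f\in F_n}|f(x_n-y)|=\sup_{f\in F_n}|f(x-y)|\le\|x-y\|<\tfrac12 .
$$

Hence $\|x_{m+1}-x_m\|<1$, a contradiction. ∎

**Proof of Theorem A(ii).** We use only that $X$ is reflexive. Since $X$ is non-separable, the case of countable $\kappa$ follows from the case $\kappa=\omega_1$. So let $\kappa\le\operatorname{dens}X$ be regular and uncountable.

By reflexivity and the Hahn–Banach theorem, a total subset of $X^*$ has norm-dense span. As $\operatorname{dens}X^*\ge\operatorname{dens}X\ge\kappa$, no set of fewer than $\kappa$ functionals is total.

We may therefore choose $(u_\alpha,\varepsilon_\alpha,F_\alpha)$ recursively, for $\alpha<\kappa$, by applying Lemma 3 to the non-zero subspace $\bigl(\bigcup_{\beta<\alpha}F_\beta\bigr)_\perp$. Then

$$
\|u_\beta-u_\alpha\|\ge1+\varepsilon_\beta\qquad(\beta<\alpha<\kappa).
$$

Since $\kappa$ has uncountable cofinality, there is an integer $n\ge1$ such that $\varepsilon_\alpha\ge1/n$ for $\kappa$ many $\alpha$. The corresponding vectors $u_\alpha$ form a $(1+1/n)$-separated subset of $S_X$ of cardinality $\kappa$. ∎

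## 4. Proof of Theorem B

Since $K$ is non-metrisable, $C(K)$ is non-separable. So it suffices to prove (i) and (ii).

**(i)** This is essentially the argument of [6]. Let $L\subseteq K$ be a closed set that is not a $G_\delta$. We choose recursively, for $\alpha<\omega_1$, continuous functions $f_\alpha\colon K\to[-1,1]$ equal to $-1$ on $L$.

At stage $\alpha$, the set $\bigcap_{\beta<\alpha}\{f_\beta=-1\}$ is a $G_\delta$ containing $L$, so it contains a point $t_\alpha\notin L$. By Urysohn's lemma, choose $f_\alpha$ equal to $-1$ on $L$ with $f_\alpha(t_\alpha)=1$. Then $\|f_\alpha\|=1$, and evaluation at $t_\alpha$ gives $\|f_\alpha-f_\beta\|=2$ for all $\beta<\alpha$.

**(ii)** We use the maximality argument of [4] with the one-sided sign condition of [1]. By Zorn's lemma, take a maximal $(1+)$-separated subset $A$ of

$$
\mathcal G=\bigl\{g\in S_{C(K)}:\ \{g\le0\}=\overline{\{g<0\}}\,\bigr\}.
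$$

We claim that $A$ separates the points of $K$. Suppose instead that $s\ne t$ and $g(s)=g(t)$ for all $g\in A$. Choose an open set $V$ with $t\in V$ and $s\notin\overline V$.

In a perfectly normal space every open set is a cozero set. So there are continuous $p,q\ge0$ with $\{p>0\}=K\setminus\overline V$ and $\{q>0\}=V$. Scale them so that $p(s)=q(t)=2$, and put

$$
f=\min(p,1)-\min(q,1).
$$

Then $f(t)=-1$, and $f=1$ on the neighbourhood $W=\{p>1\}$ of $s$. Also $\|f\|=1$, $\{f<0\}=V$ and $\{f\le0\}=\overline V$, so $f\in\mathcal G$.

Let $g\in A$. If $g(t)>0$, then $g(t)-f(t)>1$. Otherwise $g(s)=g(t)\le0$, so $g(w)<0$ for some $w\in W$, and then $f(w)-g(w)>1$. In both cases $\|f-g\|>1$. This contradicts the maximality of $A$ and proves the claim.

By the Stone–Weierstrass theorem, polynomials in the members of $A$ with rational coefficients are dense in $C(K)$. Since $C(K)$ is non-separable, $|A|\ge\operatorname{dens}C(K)$. The reverse inequality holds because the open balls of radius $1/2$ about the members of $A$ are disjoint. ∎

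## References

[1] M. Cúth, O. Kurka and B. Vejnar, *Large separated sets of unit vectors in Banach spaces of continuous functions*, Colloq. Math. 157 (2019); arXiv:1712.00478.

[2] P. Hájek, T. Kania and T. Russo, *Symmetrically separated sequences in the unit sphere of a Banach space*, J. Funct. Anal. 275 (2018); arXiv:1711.05149.

[3] P. Hájek, T. Kania and T. Russo, *Separated sets and Auerbach systems in Banach spaces*, Trans. Amer. Math. Soc. 373 (2020); arXiv:1803.11501.

[4] T. Kania and T. Kochanek, *Uncountable sets of unit vectors that are separated by more than 1*, Studia Math. 232 (2016), 19–44; arXiv:1503.08166.

[5] P. Koszmider, *Banach spaces in which large subsets of spheres concentrate*, J. Inst. Math. Jussieu 23 (2024), 737–752; arXiv:2104.05335.

[6] S. K. Mercourakis and G. Vassiliadis, *Equilateral sets in Banach spaces of the form $C(K)$*, Studia Math. 231 (2015); arXiv:1501.06381.
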